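\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\title{Complete Plane Fronted Waves in de Sitter and anti--de Sitter Cosmologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fronts of the Ozsv\'ath--Robinson--R\'ozga waves are modelled on null hyperplanes of de Sitter or anti--de Sitter space--time. By a theorem of Tran and Robinson these hyperplanes always intersect when $\Lambda>0$, and their envelope is usually regarded as a singularity of the wave. We prove that for $\Lambda>0$ every such family of hyperplanes nevertheless carries exact vacuum waves which are timelike and null geodesically complete. These space--times are inextendible, so their fronts never meet, and they are generic in the sense of Baire category. The same holds for the families with an envelope when $\Lambda<0$. A family carries a wave in which \emph{all} geodesics are complete if and only if $\Lambda<0$ and the Ozsv\'ath--Robinson--R\'ozga function $\kappa$ is nowhere positive, and then the generic wave has this property. If the wave profile grows slowly enough near the envelope then freely falling particles do reach it.
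\end{abstract}

\section{Introduction}
The plane fronted gravitational waves with a cosmological constant $\Lambda$ of Ozsv\'ath, Robinson and R\'ozga \cite{ORR} are specified by a real function $\alpha(u)$, a complex function $\beta(u)$ and a wave profile $H$. When $H=0$ the space--time has constant curvature and the fronts $u={\rm constant}$ are pieces of null hyperplanes. Hogan \cite{H} has shown how $\alpha$ and $\beta$ arise from the geometry of these hyperplanes and has rederived a theorem of Tran and Robinson \cite{Tran}. This states that the hyperplanes intersect if $\Lambda>0$, and also if $\Lambda<0$ unless $\kappa=\frac13\Lambda\alpha^2+2\beta\bar\beta$ vanishes and the real and imaginary parts of $\beta$ are in constant ratio. For $\kappa>0$ neighbouring hyperplanes meet along an envelope, which is interpreted as a singularity when a wave is present \cite{GDP}. All of this is deduced from the background $H=0$. In the wave space--time the fronts are level sets of $u$, and they could only meet outside the region covered by the line element. The corresponding question for the waves is therefore whether this region is already complete.

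We answer this question for the generic vacuum profile in every case listed by Tran and Robinson. For $\kappa>0$, and so whenever $\Lambda>0$, the answer is the opposite of the one suggested by the background: no freely falling particle or light ray reaches the envelope, and there is no extension in which the fronts could intersect. In section 2 we describe the waves and put their geodesic equations in a convenient form. In section 3 we prove that the generic wave with $\kappa\leq0$ is geodesically complete. In section 4 we turn to $\kappa>0$. We show that the envelope is reached if the profile grows slowly, and we then construct a rapidly oscillating vacuum profile which acts as a wall in front of the envelope. In section 5 we prove that the wall confines the geodesics, and we collect the results in a theorem.

For $H=0$ the most recent work is that of Allout, Boukholkhal, Messaci and Zeghib \cite{ABMZ}. They point out that a null hyperplane of anti--de Sitter space--time has two components, and they classify the foliations by single components in terms of causal curves at infinity. De Sitter space--time has no such foliation. Geodesics which end on the envelope of Kundt's waves with $\Lambda=0$ are studied in \cite{PB}, \cite{PK}. Completeness is known for impulsive waves with $\Lambda\neq0$ \cite{SS}, and non--singular waves with $\Lambda<0$ accompanied by null matter are given in \cite{Pod}. The closest work is Cairo's disproof of the Ehlers--Kundt conjecture \cite{C1}, which shows that the generic vacuum pp--wave ($\Lambda=0$, $\kappa=0$) is complete. We borrow from it the reduction, by Baire's theorem, to compact sets of initial data. The fronts of a pp--wave are themselves complete and $u$ is an affine parameter on the geodesics crossing them. Both properties fail when $\kappa>0$, and our construction is different. It rests on Kapitza's effective potential for a rapidly oscillating force \cite{Kap}, a mechanism whose connection with periodic plane gravitational waves is described in \cite{Z}.

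\section{Plane Fronted Waves and Their Geodesics}
We take $\Lambda\neq0$ and choose the unit of length so that $\lambda=\Lambda/3=\pm1$. On $\mathbb R^3$ put $\langle x,y\rangle=x^1y^1+x^2y^2+\lambda x^3y^3$. Let $\mathcal S$ be the surface $\langle x,x\rangle=\lambda$, with $x^3>0$ if $\lambda=-1$. It is the unit sphere or the hyperbolic plane, and we denote its metric by $\gamma$. With
\begin{equation}\label{stereo}
x^1+ix^2=\frac{\sqrt2\,\zeta}{1+\frac12\lambda\zeta\bar\zeta}\ ,\qquad x^3=\frac{1-\frac12\lambda\zeta\bar\zeta}{1+\frac12\lambda\zeta\bar\zeta}\ ,
\end{equation}
we have $\gamma=2(1+\frac12\lambda\zeta\bar\zeta)^{-2}d\zeta\,d\bar\zeta$. Let $\alpha$ and $\beta$ be smooth on an open interval $I$, define the vector $a(u)$ by $a^1+ia^2=\sqrt2\,\beta$, $a^3=\lambda\alpha$, and put
\begin{equation}\label{q}
q=\langle a,x\rangle\ ,\qquad \kappa=\langle a,a\rangle=\lambda\alpha^2+2\beta\bar\beta\ .
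\end{equation}
Our $q$ is the ratio written $q/p$ in \cite{H}. We assume that the wave surface $D_u=\{x\in\mathcal S:q>0\}$ is non--empty for each $u$. If $\kappa(u)>0$ it is a hemisphere or a hyperbolic half--plane. We call its boundary $q=0$ the \emph{edge}; when $H=0$ this is where the front touches the envelope \cite{GDP}. If $\kappa(u)\leq0$ then $\lambda=-1$ and $D_u=\mathcal S$.

Let $\Omega=\{(u,x):u\in I,\ x\in D_u\}$. The space--time is $\Omega\times\mathbb R$ with the line element
\begin{equation}\label{metric}
ds^2=\gamma+2q^2du\left\{dr+\left(q^{-1}q_u\,r+\tfrac12\kappa r^2+q^{-1}H\right)du\right\}\ ,
\end{equation}
where $H=H(u,x)$ and $q_u=\partial q/\partial u$. We use the following facts from \cite{ORR} (see also \cite{BP}). The vacuum field equations with cosmological constant $\Lambda$ are equivalent to
\begin{equation}\label{field}
\Delta H+2\lambda H=0\ ,
\end{equation}
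with $\Delta$ the Laplacian of $\gamma$. The Weyl tensor vanishes where the trace--free part of the Hessian of $H(u,\cdot)$ vanishes, and is of type N elsewhere.

By a \emph{profile} we mean a smooth real solution of (\ref{field}) on $\Omega$. If $z$ is any conformal coordinate, so that $\gamma=e^{2\nu}dz\,d\bar z$ and $4\nu_{z\bar z}=-\lambda e^{2\nu}$, and if $f(z)$ is holomorphic, then
\begin{equation}\label{Phi}
\Phi_f=f_z+2\nu_z f
\end{equation}
is a complex solution of (\ref{field}). Indeed $\partial_{\bar z}\Phi_f=-\frac12\lambda e^{2\nu}f$ and hence $\partial_z\partial_{\bar z}\Phi_f=-\frac12\lambda e^{2\nu}\Phi_f$. The linear functions of $x$, and in particular $q$, are also solutions. With uniform convergence of all derivatives on compact sets the profiles form a Fr\'echet space. A property is \emph{generic} if it holds on a countable intersection of dense open subsets of this space. By Baire's theorem such an intersection is dense.

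In terms of $w=q\,r$ the line element reads
\begin{equation}\label{wform}
ds^2=\langle dx-w\,a\,du,\ dx-w\,a\,du\rangle+2q\,du\,(dw+H\,du)\ ,
\end{equation}
which is the analogue of a form given for $\Lambda=0$ in \cite{HP}. It shows that we may replace $u$ by any function of $u$ with positive derivative, provided $a\,du$ and $H\,du$ are kept fixed. The form (\ref{metric}) is also preserved by the reflection $(u,r)\to(-u,-r)$.

Let $\tau$ be an affine parameter on a geodesic. A dot will denote $d/d\tau$ and a prime $d/du$. Let $p_A$, $p_u$ and $P=q^2\dot u$ be the momenta conjugate to coordinates on $\mathcal S$, to $u$ and to $r$ respectively. The squared length of the tangent is the constant
\begin{equation}\label{eps}
\epsilon=\gamma^{AB}p_Ap_B+2q^{-2}P\left\{p_u-\left(q^{-1}q_u\,r+\tfrac12\kappa r^2+q^{-1}H\right)P\right\}\ ,
\end{equation}
and half of the right hand side is the Hamiltonian. Thus $\dot P=q^{-2}(q^{-1}q_u+\kappa r)P^2$, and $P$ vanishes either identically or nowhere.

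If $P=0$ the geodesic lies in a front. Then $x(\tau)$ is a geodesic of $\gamma$ with squared speed $\epsilon$, while $p_u$ is constant and $\dot r=q^{-2}p_u$. Such a geodesic is complete exactly when $x(\tau)$ never arrives at the edge. Hence the null generators ($\epsilon=0$) are always complete, and so are the spacelike geodesics in a front with $\kappa(u)\leq0$. A front with $\kappa(u)>0$ contains incomplete spacelike geodesics, whatever the profile.

If $P\neq0$ we speak of a \emph{crossing} geodesic, and we scale $\tau$ so that $|\epsilon|\leq1$. Since (\ref{eps}) determines $p_u$, we may take $(u,x,r,p_A,P,\epsilon)$ as initial data. The set of such data does not depend on $H$ and is a countable union of compact sets. For a compact set $\mathcal C$ of data and $T>0$, let $\mathcal U(\mathcal C,T)$ be the set of profiles for which every geodesic with data in $\mathcal C$ exists for $0\leq\tau\leq T$. This set is open, by the continuous dependence of solutions of ordinary differential equations on the equations and the data. Therefore \emph{if every $\mathcal U(\mathcal C,T)$ is dense then, for a generic profile, all crossing geodesics are complete}. Negative values of $\tau$ are included because both signs of $P$ are allowed.

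To prove density we shall be given a profile $H_0$ and a compact set $K\subset\Omega$, and must approximate $H_0$ and its derivatives on $K$ by members of $\mathcal U(\mathcal C,T)$. We enlarge $K$ to contain the initial points $(u,x)$ of $\mathcal C$. We then choose $[u_-,u_+]\subset I$ and $\ell>0$ so that $u_-+\ell<u<u_+-\ell$ on $K$, and call $[u_-,u_-+\ell]$ and $[u_+-\ell,u_+]$ the \emph{end intervals}. Finally $h(u)$ will be a smooth function which equals $1$ near $K$ and vanishes on the end intervals. Multiplication by a function of $u$ preserves (\ref{field}).

We need a second form of the equations of a crossing geodesic. Define
\begin{equation}\label{defs}
\xi=\dot x-w\,a\,\dot u\ ,\quad m=q\,\dot u\ ,\quad n=\dot w+H\dot u\ ,\quad b=\nabla H+\lambda H x\ ,
\end{equation}
with the gradient $\nabla H$ on $\mathcal S$ regarded as a vector in $\mathbb R^3$. Thus $\langle b,\cdot\rangle$ is the linear function which has the same value and gradient as $H$ at $x$. We have $\epsilon=\langle\xi,\xi\rangle+2mn$ and $\langle\xi,x\rangle=-wm$. The Euler--Lagrange equations of (\ref{wform}) for $w$ and $x$ are
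\[
\dot m=-\langle a,\xi\rangle\dot u\ ,\qquad \dot\xi=(na+mb)\dot u+Lx\ ,
\]
with $L$ a Lagrange multiplier. Differentiating $\langle\xi,x\rangle=-wm$ gives $\langle\dot\xi,x\rangle=-\langle\xi,\xi\rangle-m\dot w$, whence $L=-\lambda\epsilon$. Differentiating $\epsilon$ and dividing by $m$ then gives $\dot n=-\lambda\epsilon w-\langle b,\xi\rangle\dot u$. In terms of the five--vectors $Z=(x,0,w)$ and $W=(\xi,m,n)$ all of these equations take the form
\begin{equation}\label{linear}
\dot Z=W+\dot u\,AZ\ ,\qquad \dot W=-\lambda\epsilon Z+\dot u\,AW\ ,
\end{equation}
where
\begin{equation}\label{A}
A(y,l,v)=\bigl(va+lb,\ -\langle a,y\rangle,\ -\langle b,y\rangle\bigr)\ .
\end{equation}
The map $A$ is skew with respect to the quadratic form $\langle y,y\rangle+2lv$, and $Z$ lies on the quadric $\langle y,y\rangle+2lv=\lambda$. So (\ref{linear}) describes a geodesic of de Sitter or anti--de Sitter space--time seen from a moving frame. The wave enters only through the vector $b$, which together with $\alpha$ and $\beta$ prescribes the motion of the frame.

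\section{Wave Fronts without an Envelope}
Suppose that $\kappa\leq0$ on $I$, so that $\lambda=-1$ and $\Omega=I\times\mathcal S$. Then $\alpha>0$, and we reparametrise $u$ to make $\alpha=1$. This gives $(a^1)^2+(a^2)^2\leq1$.

We first approximate $H_0$ by profiles for which $b$ is bounded. In the coordinate $z=\zeta/\sqrt2$ the surface $\mathcal S$ is the unit disc and
\begin{equation}\label{hyp}
\Phi_f=f_z+\frac{2\bar z f}{1-z\bar z}\ .
\end{equation}
For $f=1,z,z^2$ this gives the linear functions $x^1-ix^2$, $x^3$, $x^1+ix^2$. The value and gradient of $\Phi_f$ at a point are unchanged if $f$ is replaced by its quadratic Taylor polynomial at that point. Hence the vector $b$ belonging to $\Phi_f$ is a fixed linear function of the coefficients of $1,z,z^2$ in this Taylor polynomial. If $f$ is a polynomial it follows that $b$ is bounded on the whole disc.

Now expand $H_0$ in a Fourier series in $\arg z$. As $H_0$ is smooth the series converges, with all derivatives, uniformly on compact sets. Each term solves (\ref{field}). The radial equation for the term of order $j\geq0$ has indices $\pm j$ at $z=0$, so its regular solution is unique up to a factor. This term is therefore a smooth function of $u$ times $\Phi_f$ with $f=z^{j+1}$, and the term of order $-j$ is its complex conjugate. Let $H_N$ be the sum of the terms with $|j|\leq N$ and put
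\begin{equation}\label{Hneg}
H=h\,H_N-(1-h)\,\mu^2x^3\ ,\qquad \mu=\sqrt2\,(T+2\pi)/\ell\ .
\end{equation}
This profile approximates $H_0$ on $K$ for large $N$, and its vector $b$ is bounded on $[u_-,u_+]\times\mathcal S$. The last term plays the part of the harmonic trap used in \cite{BHR} to complete the Poincar\'e chart.

We claim that no geodesic with $|\epsilon|\leq1$ can traverse an end interval in affine time at most $T$. On an end interval $b=(0,0,\mu^2)$, so $A$ depends only on $u$. For a point $(y,l,v)$ of the quadric define
\begin{equation}\label{c}
c=y^3+\frac{i}{\sqrt2}\left(\frac v\mu-\mu l\right)\ ,\qquad |c|^2=1+(y^1)^2+(y^2)^2+\frac12\left(\frac v\mu+\mu l\right)^2\ .
\end{equation}
Along a solution of $(y,l,v)'=A(y,l,v)$ we find from (\ref{A}) that
\begin{equation}\label{wind}
c'=i\sqrt2\,\mu\left\{c+\tfrac12(a^1y^1+a^2y^2)\right\}\ ,\qquad\mbox{and so}\qquad (\arg c)'\geq\mu/\sqrt2\ ,
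\end{equation}
because $|a^1y^1+a^2y^2|\leq|c|$.

Suppose that a geodesic enters the interval at $(\tau_1,u_1)$ and leaves it at $(\tau_2,u_2)$ with $\tau_2-\tau_1\leq T$. By the reflection we may assume $u_2=u_1+\ell$. Let $G(u)$ solve $G'=AG$ with $G(u_1)=1$. It preserves the quadric, and by (\ref{linear}) the curve $\hat Z(\tau)=G(u(\tau))^{-1}Z(\tau)$ satisfies $d^2\hat Z/d\tau^2=\epsilon\hat Z$. The function $c(G(u)\hat Z(\tau))$ has no zeros on the rectangle $[\tau_1,\tau_2]\times[u_1,u_2]$, so it has a continuous argument there. We compute the change of this argument between opposite corners in two ways.

Along the curve $u=u(\tau)$ the real part of $c$ is $x^3>0$, so the change is less than $\pi$. Along the side $\tau=\tau_1$ the change is at least $\mu\ell/\sqrt2=T+2\pi$ by (\ref{wind}). Along the side $u=u_2$ we have $\ddot c=\epsilon c$. The zeros of a non--trivial real solution of this equation are at least $\pi$ apart, so on this side the argument changes by at most $T+\pi$ in absolute value. The total along the two sides is thus at least $\pi$. This contradiction proves the claim.

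Consequently a geodesic with data in $\mathcal C$ has $u_-<u<u_+$ for as long as it exists with $\tau\leq T$. There $A$ is bounded, and $u$ is monotonic in $\tau$. Gronwall's inequality applied to (\ref{linear}) shows that $Z$ and $W$ are bounded. Hence $x$ stays in a compact subset of $\mathcal S$, on which $q$ has a positive lower bound, and $w,\dot u,\dot x,\dot w$ are bounded by (\ref{defs}). The geodesic therefore exists up to $\tau=T$. We conclude that \emph{$\mathcal U(\mathcal C,T)$ is dense when $\kappa\leq0$}.

\section{From an Envelope to a Wall}
We first show that the envelope survives in a wave whose profile grows slowly. Let $\kappa(u_0)>0$, let $x_0$ be a point of the edge of $D_{u_0}$, and suppose that in the part of $\Omega$ near $(u_0,x_0)$
\begin{equation}\label{slow}
|H|\leq Cq^{-\sigma}\qquad\mbox{with}\quad 0<\sigma<1\ .
\end{equation}
Here $q$ is comparable with the distance to the edge, so the interior gradient estimate for (\ref{field}) gives $|b|\leq Cq^{-1-\sigma}$ in a smaller neighbourhood, with a new constant $C$ and with $|\cdot|$ the Euclidean norm. With $u$ as parameter, (\ref{linear}) gives
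\begin{gather}
x'=wa+\frac{q\,\xi}{m}\ ,\qquad w'=\frac{q\,n}{m}-H\ ,\qquad m'=-\langle a,\xi\rangle\ ,\label{u1}\\
\xi'=na+mb-\frac{\lambda\epsilon q\,x}{m}\ ,\qquad q'=\kappa w+\langle a',x\rangle+\frac{q\langle a,\xi\rangle}{m}\ ,\label{u2}
\end{gather}
where $n=(\epsilon-\langle\xi,\xi\rangle)/2m$. Fix any $\epsilon$ and define $w_0$ by $\kappa(u_0)w_0+\langle a'(u_0),x_0\rangle=-2$. Start a geodesic at $u=u_0$, at a point $x$ near $x_0$ where $q=q_0\leq1$, with $w=w_0$, $m=1$ and $\xi=-\lambda w_0x$. Follow it for as long as $(u,x)$ is in the neighbourhood and
\begin{equation}\label{boot}
q'<-1\ ,\qquad \tfrac12<m<2\ ,\qquad |\xi|<Mq^{-\sigma}\ .
\end{equation}
If $M^2q_0^{1-\sigma}\leq1$ then (\ref{u2}) gives $|\xi'|\leq C_1q^{-1-\sigma}$ with $C_1$ independent of $M$. Since $du\leq-dq$ we obtain
\[
|\xi|\leq|\xi(u_0)|+C_1\sigma^{-1}q^{-\sigma}\leq\tfrac12Mq^{-\sigma}
\]
for a suitably large fixed $M$. The right hand sides of (\ref{u1}) are then $O(q^{-\sigma})$. So $x,w,m$ change by $O(q_0^{1-\sigma})$, while $u$ changes by at most $q_0$. If the starting point is close enough to $x_0$ then $q'$ stays close to $-2$ and none of the conditions can fail. The geodesic thus continues until $q\to0$, and this takes affine time $\int q\,du/m\leq q_0^2$. Hence \emph{(\ref{slow}) implies that there are incomplete timelike and null geodesics}.

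From now on we suppose that $\kappa>0$ on $I$, and we reparametrise $u$ to make $\kappa=1$. There is a smooth family of isometries of $\mathcal S$ carrying $a(u)$ to a fixed unit vector. After applying these, $D_u$ becomes a fixed domain and $q$ a fixed function on it. The domain is conformally a disc. We can therefore choose a conformal coordinate $z$ in which it is $|z|<R$, with $R>1$, and in which $|z|<1$ on $K$. Fix $R_1$ with $1<R_1<R$. We shall also regard $z$ as a real 2--vector, with conjugate momentum $p$, Euclidean scalar product $z\cdot p$ and Euclidean gradient $\partial$.

With $u$ as time, the crossing geodesics with a given $\epsilon$ are governed by the Hamiltonian $-p_u$ obtained from (\ref{eps}). In the new coordinates it is
\begin{equation}\label{Ham}
\mathcal H=\frac{\rho|p|^2-\epsilon q^2}{2P}-p\cdot Y-P\left(\tfrac12r^2+\psi r+q^{-1}H\right)\ .
\end{equation}
Here $\rho=q^2e^{-2\nu}$ depends only on $z$, the function $\psi(u,z)$ is the former $q^{-1}q_u$, and the smooth vector field $Y(u,z)$ comes from the $u$--dependence of the change of coordinates. Taking maxima and minima over $u_-\leq u\leq u_+$ and $|z|\leq R_1$, we put $C_0=1+\max q^2$ and $\Sigma=T/\min q^2$, and we fix $\mu$ with
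\begin{equation}\label{mu}
\mu\geq2\max|\psi|\ ,\qquad \tfrac18\mu\ell\geq\pi+1+\tfrac12C_0\Sigma\ .
\end{equation}
We then define
\begin{equation}\label{Hstar}
H_*=h\,H_0+\tfrac12(1-h)\mu^2q\ ,\qquad \eta=2H_*/q\ ,
\end{equation}
so that $\eta=\mu^2$ on the end intervals.

The wall depends on a large integer $k$. Put
\begin{equation}\label{S}
\chi=q^{-1}\Phi_f\quad\mbox{with}\quad f=k^{-2}z^{k+2}\ ,\qquad \omega=e^{\sqrt k}\ ,\qquad S=\sqrt2\,{\rm Re}\,(e^{i\omega u}\chi)\ ,
\end{equation}
and take
\begin{equation}\label{wall}
H=H_*+q\,\frac{\partial S}{\partial u}\ .
\end{equation}
This is an exact solution of (\ref{field}) on all of $\Omega$. On $K$ we have $|z|\leq\theta$ for some $\theta<1$, so each derivative of $S$ is $O(k^N\omega^N\theta^k)$ there for some $N$. Thus $H\to H_0$ on $K$, with all derivatives, as $k\to\infty$. The frequency has been chosen small enough for this and yet larger than every power of $k$. We shall prove that $H\in\mathcal U(\mathcal C,T)$ for large $k$.

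Let $\mathcal H_*$ be (\ref{Ham}) with the profile $H_*$, so that $\mathcal H=\mathcal H_*-P\,\partial S/\partial u$. The variables $\tilde r=r+S$ and $\tilde p=p-P\,\partial S$ satisfy
\[
p\cdot dz+P\,dr-\mathcal H\,du=\tilde p\cdot dz+P\,d\tilde r-\mathcal H_*\,du\ .
\]
They are therefore canonical, with Hamiltonian $\mathcal H_*$ evaluated at $r=\tilde r-S$ and $p=\tilde p+P\,\partial S$. We use them from now on and drop the tildes. Since $\mathcal H_*$ is quadratic in $r$ and $p$, the new Hamiltonian is
\begin{equation}\label{split}
\bar{\mathcal H}+\sum_{j=\pm1,\pm2}\mathcal H_j\,e^{ij\omega u}\ ,\qquad \bar{\mathcal H}=\mathcal H_*+\tfrac12PV\ ,\qquad V=\rho|\partial\chi|^2-|\chi|^2\ ,
\end{equation}
where the $\mathcal H_j$ involve $\chi$ and $\partial\chi$ but not $\omega$.

The function $V(z)$ is the effective potential of the wall. By (\ref{Phi}) we have $\chi=k^{-1}z^{k+1}g$ with $g=q^{-1}\{1+2(1+z\nu_z)/k\}$, and so
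\[
\partial\chi=z^k\left\{(1+k^{-1})\,g\,(1,i)+k^{-1}z\,\partial g\right\}\ .
\]
Hence $V$ is $|z|^{2k}$ times a smooth function which tends, with its derivatives, to $2\rho/q^2>0$ uniformly on $|z|\leq R_1$. For large $k$ we thus have on this disc
\begin{equation}\label{V}
V\geq c_0|z|^{2k}\ ,\qquad z\cdot\partial V\geq kV\ ,
\end{equation}
with $c_0>0$ independent of $k$.

\section{Complete Space--Times}
We continue with $\kappa=1$ and the profile (\ref{wall}). It is enough to consider $P>0$, since the reflection $(u,r)\to(-u,-r)$ replaces $\chi$ by $-\bar\chi$ and leaves $V$ unchanged. Define
\begin{equation}\label{E}
Q=Pr\ ,\qquad \Pi=p-\rho^{-1}PY\ ,\qquad E=\rho|\Pi|^2+P^2V+C_0-\epsilon q^2\ ,
\end{equation}
so that $E\geq1+\rho|\Pi|^2+P^2V$, and let $\mathcal N=\max(E,|Q|,P,1/P)$. For a number $B$, to be chosen below, let $\mathcal R$ be the compact region of phase space given by
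\begin{equation}\label{region}
u_-\leq u\leq u_+\ ,\qquad |z|\leq R_1\ ,\qquad \mathcal N\leq B\ .
\end{equation}
We must show that a geodesic with data in $\mathcal C$ does not reach the boundary of $\mathcal R$ for $\tau\leq T$. In what follows \emph{constants}, denoted $C$, are independent of $k$, of $B$ and of the geodesic. The symbol $o(1)$ denotes a quantity tending to zero as $k\to\infty$ with $B$ fixed, uniformly over all geodesic arcs in $\mathcal R$. Since $S$, $\partial S$ and $V$ tend to zero on $K$, the initial value of $\mathcal N$ is bounded by a constant, and we take $B$ larger than this.

In $\mathcal R$ we have $V\leq B^3$ and hence $|z|^{2k}\leq B^3/c_0$. So $|z|<R_1$ throughout $\mathcal R$ for large $k$. Also each derivative of $\chi$ is bounded in $\mathcal R$ by a power of $k$. Let $F(u,z,r,p,P)$ be a function whose first and second derivatives are bounded in $\mathcal R$ by a power of $k$, and let $\mathcal DF=F_u+\{F,\bar{\mathcal H}\}$ be its rate of change under the averaged Hamiltonian. Along a geodesic
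\[
F'=\mathcal DF+\sum_j\{F,\mathcal H_j\}e^{ij\omega u}\ .
\]
The Poisson brackets $\{F,\mathcal H_j\}$, and their derivatives along the geodesic, are bounded by a power of $k$. One integration by parts gains a factor $\omega^{-1}$. The change of $F$ along any geodesic arc in $\mathcal R$ is therefore
\begin{equation}\label{avg}
[F]=\int\mathcal DF\,du+o(1)\ ,
\end{equation}
where the integral is taken along the true geodesic.

We apply this first to $F=z\cdot p$. Both $F$ and $\mathcal DF+\frac12P\,z\cdot\partial V$ are bounded in $\mathcal R$ independently of $k$. By (\ref{V}) and $P\geq1/B$ the same is then true of $k\int V\,du$, and so
\begin{equation}\label{virial}
\int V\,du=o(1)\ .
\end{equation}
Thus in using (\ref{avg}) we may discard from $\mathcal DF$ any term which is $V$ times a function bounded in $\mathcal R$ independently of $k$.

From (\ref{Ham}) and (\ref{split}) we have
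\begin{align}
\mathcal DP&=Q+\psi P\ ,\qquad \mathcal D\log P=r+\psi\ ,\label{DP}\\
\mathcal Dr&=-\frac{\rho|p|^2-\epsilon q^2}{2P^2}-\tfrac12\left(r^2+2\psi r+\eta-V\right)\ ,\label{Dr}\\
2P\,\mathcal DQ&=-\rho|p|^2+\epsilon q^2+Q^2-(\eta-V)P^2\ .\label{DQ}
\end{align}
To find $\mathcal DE$ write $\bar{\mathcal H}=(E-C_0)/2P-\mathcal K$, with $\mathcal K=\frac12P(r^2+2\psi r+\eta+\rho^{-1}|Y|^2)$. As $E$ does not depend on $r$, its Poisson bracket with the first term vanishes. Hence
\begin{equation}\label{DE}
\mathcal DE=-2P\,\Pi\cdot Y_u+2\rho\,\Pi\cdot\partial\mathcal K+2(PV-\Pi\cdot Y)(Q+\psi P)\ ,
\end{equation}
in which $|\partial\mathcal K|\leq C(|Q|+P)$. The large gradient of $V$ appears in none of these formulas. We discard the terms containing $V$, here and below, and obtain
\begin{gather}
\mathcal Dr\leq C(1+P^{-2})\ ,\qquad \mathcal DE\leq C(E+P^2+Q^2)\ ,\label{in1}\\
Q^2-C(E+P^2)\leq2P\,\mathcal DQ\leq Q^2+C(1+P^2)\ .\label{in2}
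\end{gather}
Now consider an initial arc, lying in $\mathcal R$ and with $\tau\leq T$, of a geodesic with data in $\mathcal C$. Since $du/P=d\tau/q^2$ we have on it
\begin{equation}\label{Sigma}
\int\frac{du}{P}\leq\Sigma\ .
\end{equation}

We show first that the arc cannot traverse an end interval. Put $y=\mu P$, $\Theta=(1+y)^2+Q^2$ and $\vartheta=\arctan\{Q/(1+y)\}$. Where $\eta=\mu^2$, equations (\ref{DP}) and (\ref{DQ}) give
\begin{align*}
2P\,\Theta\,\mathcal D\vartheta&\leq(1+y)(C_0-1+Q^2-y^2)-2yQ^2-2\mu^{-1}\psi\,y^2Q\\
&\leq(C_0-1)(1+y)+Q^2-\tfrac12y\,(y^2+Q^2)\\
&\leq\left(C_0-\tfrac14y\right)\Theta\ .
\end{align*}
The second line uses $\mu\geq2|\psi|$ and the third uses $y^2+Q^2\geq\frac12\Theta-1$. So $\mathcal D\vartheta\leq C_0/2P-\mu/8$. If the arc traversed an end interval then (\ref{avg}) and (\ref{Sigma}) would give
\[
-\pi\leq[\vartheta]\leq\tfrac12C_0\Sigma-\tfrac18\mu\ell+o(1)\ ,
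\]
which contradicts (\ref{mu}) for large $k$. Hence $u_-<u<u_+$ on the arc.

It remains to bound $\mathcal N$ by a constant. We cut the arc into pieces of two alternating kinds. A piece of the first kind starts with $Q\leq0$ and lasts until $Q=1+P$. A piece of the second kind starts with $Q>0$ and lasts until $Q=0$. The last piece may be unfinished. On a finished piece of the first kind the angle $\varphi=\arctan\{Q/(1+P)\}$ increases by at least $\pi/4$. On the other hand (\ref{DP}) and (\ref{in2}) give $\mathcal D\varphi\leq C(1+1/P)$. For large $k$ each such piece therefore contributes at least $\pi/8C$ to $\int(1+1/P)\,du$. This integral is at most $u_+-u_-+\Sigma$, so the number of pieces is bounded by a constant.

It now suffices to show that if $\mathcal N\leq M$ at the start of a piece, then $\mathcal N$ is bounded on that piece in terms of $M$ and constants. We take $k$ so large that the errors $o(1)$ are less than $1$, and write $M_1,M_2,M_3$ for numbers depending only on $M$ and constants.

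We begin with upper bounds for $P$ and $Q$. On a piece of the first kind $Q\leq1+P$, so $\mathcal DP\leq1+CP$ and Gronwall's inequality bounds $P$, and with it $Q$, from above. On a piece of the second kind $r\geq0$, so $\mathcal D\log P\geq-C$ and $1/P$ is bounded. Then (\ref{in1}) bounds $r$, and (\ref{DP}) in turn bounds $\log P$ from above. In both cases
\begin{equation}\label{upper}
P\leq M_1\ ,\qquad Q\leq M_1\ .
\end{equation}
Next let $E^*(u)$ be the maximum of $E$ from the start of the piece up to $u$. By (\ref{in2}) we have $\mathcal DQ\geq0$ at any earlier point of the piece at which $Q\leq-J$, where
\[
J=\max\left(M,\sqrt{C\,(E^*(u)+M_1^2)}\right)\ .
\]
If $Q(u)<-J$, we apply (\ref{avg}) from the last point at which $Q=-J$ and find $Q(u)\geq-J-1$. Together with (\ref{upper}) and $E^*\geq1$ this gives $Q^2\leq M_2E^*$ on the piece. The second inequality in (\ref{in1}) now yields
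\[
E^*(u)\leq M+1+M_3\int^uE^*\,du\ .
\]
By Gronwall's inequality $E$, and hence $|Q|$, is bounded. Finally $\mathcal D\log P\geq-|Q|/P-C$, so (\ref{Sigma}) bounds $1/P$. This is the required bound on $\mathcal N$.

Iterating over the pieces gives $\mathcal N\leq B_0$ on the whole arc, for a constant $B_0$ which is independent of $B$ and $k$. We choose $B=B_0+1$ and then take $k$ sufficiently large. The geodesic cannot reach any part of the boundary of the compact region $\mathcal R$ while $\tau\leq T$, and so it exists up to $\tau=T$. We conclude that \emph{$\mathcal U(\mathcal C,T)$ is dense when $\kappa>0$}.

Two remarks complete the argument. First, a timelike geodesically complete space--time is not a proper open subset of any connected smooth space--time (\cite{BEE}, chapter 6). Secondly, the profiles whose Weyl tensor vanishes over a given point $(u_0,z_0)$ form a closed linear subspace. This subspace is proper, since ${\rm Re}\,\Phi_f$ with $f=(z-z_0)^3$ is $3\,{\rm Re}\,(z-z_0)^2$ up to terms of third order. Its complement is therefore open and dense. Using a countable dense set of points we see that the generic wave is of type N on a dense open set. Together with sections 2 to 4 this proves the following.

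\medskip
\noindent\textbf{Theorem.} \emph{Let $\Lambda\neq0$, let $\alpha$ and $\beta$ be any smooth functions on an open interval $I$ for which the wave surfaces are non--empty, and consider the vacuum space--times (\ref{metric}).}
\begin{enumerate}
\item[(1)] \emph{If $\kappa>0$ on $I$, as is always the case when $\Lambda>0$, then for a generic profile every geodesic which is not a spacelike geodesic lying in a front is complete. In particular the space--time is timelike and null geodesically complete.}
\item[(2)] \emph{If $\kappa\leq0$ on $I$, which requires $\Lambda<0$, then for a generic profile every geodesic is complete.}
\item[(3)] \emph{If $\kappa(u_0)>0$ for some $u_0$ then no profile makes every geodesic complete. If in addition $|H|\leq Cq^{-\sigma}$, with $\sigma<1$, near some point $(u_0,x_0)$ of the edge, then the space--time is timelike and null geodesically incomplete.}
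\end{enumerate}
\emph{In cases (1) and (2) the generic space--time is inextendible, is of type N on a dense open set, and is foliated by its non--intersecting fronts.}

\section{Discussion}
The functions $\alpha$ and $\beta$ decide whether the null hyperplanes of the background intersect \cite{H}. For the waves the theorem shows that they decide exactly when full geodesic completeness is possible, the criterion being $\kappa\leq0$. Whether the envelope can be reached in free fall depends on the profile. Taking $H_0=0$ we see that any compact part of the region of de Sitter space--time covered by the Ozsv\'ath--Robinson--R\'ozga coordinates is approximated, with any number of derivatives, by timelike and null complete vacuum waves with the same $\alpha$ and $\beta$. By part (3) their profiles must be unbounded near every point of the edge. The construction of the wall and the estimates of section 5 make no use of the value of $\lambda$. With $\mathcal S$ the Euclidean plane and $q=\beta\bar\zeta+\bar\beta\zeta+\alpha$, $\beta\neq0$, they prove part (1) also for Kundt's waves with $\Lambda=0$.

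Three questions are not settled here. We have not decided generic timelike and null completeness for the composite families with $\Lambda<0$ in which $\kappa$ is positive for some but not all $u$. We do not know whether the restriction $\sigma<1$ in part (3) is optimal. Finally, the space--times contain no closed causal curves, since $u$ is monotonic along a causal curve and is constant only along a generator, but we do not claim any stronger causality property. A distinguishing vacuum pp--wave is necessarily a plane wave \cite{C2}, and it would be interesting to know whether a distinguishing wave with $\kappa>0$ must have geodesics which end on its envelope in finite proper time.

\end{document}
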